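\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\wh}{\widehat}
\newcommand{\vep}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\cq}{\hfill$\square$\medskip}
\newcommand{\proof}{\medskip\noindent{\bf Proof:}\hskip10pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\bf CONDITIONING A BROWNIAN TREE\\ BY CUTTING IT NEAR ITS MINIMUM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Le Gall and Weill on the Brownian
tree conditioned to stay positive. These state that the Brownian snake driven
by a normalized excursion stays above $-\vep$ with probability asymptotic to
$2\vep^4/21$, and that its law given this event converges to the law of the
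snake re-rooted at its minimum. The proof rests on an exact identity: if a
subtree containing the minimum is cut off, what remains, seen from the cut, is
a Brownian tree conditioned to stay above the minimum of that subtree. The
only distributional facts that we need about the snake are Bismut's
decomposition and the probability of hitting a half-line.
\end{abstract}

\section{Introduction}

This work is concerned with Brownian motion indexed by the Continuum Random
Tree, and with the effect of conditioning all its values to be positive. Our
purpose is to give an elementary proof of the two main theorems of Le Gall and
Weill \cite{LGW} on this subject.

We first describe the objects involved; precise definitions are in subsection
2.1. A normalized Brownian excursion $(\zeta_s)_{0\leq s\leq 1}$ codes a real
tree, in which each time $s$ corresponds to a vertex at height $\zeta_s$. This
vertex receives a label $\wh W_s$. The label of the root is $0$, and labels
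evolve as linear Brownian motion along the branches. The labels of the
ancestors of $s$ form an element $W_s$ of the space $\W$ of finite paths. The
process $(W_s)_{0\leq s\leq 1}$ is the Brownian snake driven by $\zeta$. Its
law on $C([0,1],\W)$ is denoted by $\N^{(1)}_0$, and
$\mathcal R=\{\wh W_s:0\leq s\leq 1\}$ is its range.

\begin{theorem}[Le Gall and Weill]
\label{cond}
As $\vep\downarrow 0$,
$$\vep^{-4}\,\N^{(1)}_0(\mathcal R\subset\,]-\vep,\infty[)\longrightarrow\frac{2}{21},$$
and the laws $\N^{(1)}_0(\,\cdot\mid\mathcal R\subset\,]-\vep,\infty[)$ converge
weakly to a probability measure $\overline\N^{(1)}_0$ on $C([0,1],\W)$.
\end{theorem}

To identify the limit, let $W^{[s]}$ be the snake obtained by moving the root
to the vertex $s$ and subtracting $\wh W_s$ from all labels.

\begin{theorem}[Le Gall and Weill]
\label{vervaat}
Under $\N^{(1)}_0$, the function $\wh W$ a.s.\ attains its minimum at a single
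time $s_*$, and $W^{[s_*]}$ has law $\overline\N^{(1)}_0$.
\end{theorem}

These are the analogues for trees of the results of Durrett, Iglehart and
Miller \cite{DIM} and of Vervaat \cite{Ver} on the Brownian bridge.

Here is the idea of our proof. We work under the excursion measure of the
snake. Cutting the tree at a point chosen according to length measure produces
two independent pieces. Measure labels from the cut, and let $-x$ be the
minimum of the upper piece. The upper piece contains the overall minimum
exactly when the lower piece stays above $-x$. Therefore, if we cut the
ancestral line of $s_*$ by a rule that looks only at the upper piece, the law
of the lower piece is a mixture of the conditioned measures that we want to
study. We choose a rule for which $x$ is very close to $\vep$. The cut is then
close to $s_*$, so that the lower piece is close to $W^{[s_*]}$, path by path.
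This gives the convergence and the limit in one step, with no tightness
argument. The constant $2/21$ is found by applying the same identity to one
test function.

Let us compare this with earlier work. In \cite{LGW}, invariance under
re-rooting reduces the problem to the study of the time spent by $\wh W$ within
$\vep$ of its minimum. This time is controlled by first and second moment
estimates involving nine-dimensional Bessel processes. It is then shown to be
asymptotically independent of the snake by means of exit measures, the special
Markov property and a dyadic approximation of the minimum. None of these steps
is needed here. We do borrow from \cite[Section 3]{LGW} the final passage to a
fixed duration by scaling and monotonicity. The potential $6/x^2$ of subsection
2.4 also plays a central role in \cite{LGW}, following Abraham and Werner
\cite{AW}. Later, Le Gall \cite{LGBessel} described the whole snake given its
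minimum, in terms of a Bessel process of dimension $-5$. That description is
more precise than anything proved below, and we do not use it: we never need to
know the law of the path $W_{s_*}$.

The closest precedent for our argument is discrete. In \cite[Section 3]{LGdis},
Le Gall removes the descendants of a minimizing vertex of a labelled
Galton--Watson tree and re-roots the tree there, obtaining an exact relation
with trees having positive labels. (The invariance principle of \cite{LGdis}
then uses Theorem \ref{cond} as an input.) In the continuum the minimum has no
descendants, and we have to cut at a positive distance from it. Cutting the
unlabelled tree according to length measure is classical, see Aldous and Pitman
\cite{AP} and Abraham and Serlet \cite{AS}, and Lemma \ref{cut} below is a
labelled form of this known decomposition. Our contribution is to apply it
along the ancestral line of the minimum, with the weights of Lemma
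\ref{mixture}.

Section 2 recalls the classical facts that we use and draws two consequences
from them. One is the uniqueness of $s_*$, which is known from \cite{MM} and
\cite[Proposition 2.5]{LGW}, and for which we give a short direct argument.
Section 3 proves Theorems \ref{cond} and \ref{vervaat}, and then their version
under the excursion measure.

\section{Preliminaries}

A general reference for subsections 2.1 and 2.2 is the book \cite{Zu}.

\subsection{The Brownian snake}

A \emph{trajectory} $\omega$ consists of a duration $\sigma>0$ and two
continuous functions $\zeta\geq 0$ and $\wh W$ on $[0,\sigma]$, which vanish at
$0$ and at $\sigma$, and are such that $\wh W_s=\wh W_{u}$ whenever $d(s,u)=0$.
Here
$$m(s,u)=\min_{[s\wedge u,\,s\vee u]}\zeta\,,\qquad
d(s,u)=\zeta_s+\zeta_{u}-2\,m(s,u).$$
The tree coded by $\zeta$ is the quotient of $[0,\sigma]$ by the
pseudo-distance $d$. We extend $\zeta$ and $\wh W$ by $0$ after time $\sigma$.
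The set $\Omega$ of all trajectories is given the topology of convergence of
$\sigma$ together with uniform convergence of $\zeta$ and $\wh W$, and we put
$\Omega_1=\{\sigma=1\}$. The \emph{depth} of a trajectory is
$$D=-\min\wh W,$$
so that $\{\mathcal R\subset\,]-\vep,\infty[\}=\{D<\vep\}$.

The path $W_s$ is defined by $W_s(t)=\wh W_{\sup\{u\leq s\,:\,\zeta_u=t\}}$ for
$0\leq t\leq\zeta_s$. In $\W$, the distance between two paths $\mathrm w$,
$\mathrm w'$ with lifetimes $h$, $h'$ is
$|h-h'|+\sup_t|\mathrm w(t\wedge h)-\mathrm w'(t\wedge h')|$. By a deterministic
result of Marckert and Mokkadem \cite{MM2}, the map
$\omega\mapsto(W_s)_{0\leq s\leq 1}$ is a homeomorphism from $\Omega_1$ onto its
image in $C([0,1],\W)$. We may therefore work with trajectories throughout.

For $s\in[0,\sigma]$, the re-rooted trajectory $\omega^{[s]}$ has duration
$\sigma$ and is given by
\begin{equation}
\label{reroot}
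\zeta_u(\omega^{[s]})=d(s,s\oplus u),\qquad
\wh W_u(\omega^{[s]})=\wh W_{s\oplus u}-\wh W_s,
\end{equation}
where $\oplus$ is addition modulo $\sigma$. The corresponding snake is
$W^{[s]}$. If $a<b$ and $d(a,b)=0$, we write $\omega_{[a,b]}$ for the trajectory
$(\zeta_{a+u}-\zeta_a,\wh W_{a+u}-\wh W_a)_{0\leq u\leq b-a}$.

Let $n$ be It\^o's measure of positive Brownian excursions, normalized so that
the duration has distribution $\nu(dr)=(8\pi r^3)^{-1/2}dr$. Under the excursion
measure $\N_0$, the process $\zeta$ is distributed according to $n$ and, given
$\zeta$, the process $\wh W$ is centered Gaussian with covariance $m$. The
probability $\N_0^{(1)}$ is defined in the same way from the normalized
excursion. Let $\theta_r$ be the map on $\Omega$ that multiplies times by $r$,
heights by $r^{1/2}$ and labels by $r^{1/4}$. Then, for measurable $F\geq 0$,
\begin{equation}
\label{scaling}
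\N_0(F)=\int_0^\infty\nu(dr)\,\N^{(1)}_0(F\circ\theta_r).
\end{equation}
We will use the classical formula \cite[Section VI.1]{Zu}
\begin{equation}
\label{hit}
\N_0(D\geq x)=\frac{3}{2x^2},\qquad x>0.
\end{equation}
(The left side solves $u''=4u^2$, and is a multiple of $x^{-2}$ by scaling.)

\subsection{Bismut's decomposition}

Let $s\in\,]0,\sigma[$. Each connected component $]a,b[$ of
$\{u:\zeta_u>m(u,s)\}$ codes a subtree $\omega_{[a,b]}$, which is attached at
height $\zeta_a$ to the ancestral line of $s$. Let $\mathcal N_-$ be the point
measure of the pairs $(\zeta_a,\omega_{[a,b]})$ for the components lying before
$s$, and let $\mathcal N_+$ be the one for the components lying after $s$.
Consider the measure
$$\N^\bullet(d\omega\,ds)=\N_0(d\omega)\,\ind{0<s<\sigma}\,ds$$
on pointed trajectories. It has the following well-known description.

\medskip
\noindent{\bf (B)} \emph{Under $\N^\bullet$, the height $h=\zeta_s$ is distributed
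according to Lebesgue measure on $]0,\infty[$. Given $h$, the three objects $W_s$,
$\mathcal N_-$, $\mathcal N_+$ are independent, $W_s$ is a Brownian motion on
$[0,h]$ started at $0$, and $\mathcal N_\pm$ are Poisson with intensity
$2\,\mathbf 1_{[0,h]}(t)\,dt\,\N_0(d\omega)$.}

\medskip
Let us recall why. By Bismut's theorem (see \cite[Lemma 1]{LG93}), $h$ has the
stated distribution and, given $h$, the processes $\zeta_{s-\cdot}$ and
$\zeta_{s+\cdot}$ are independent Brownian motions started at $h$ and stopped at
$0$. The excursions of each of them above its running minimum form a Poisson
measure with intensity $2\,dt\,n(de)$, and $n$ is invariant under time reversal
\cite[Chapter XII]{RY}. Finally, given $\zeta$, label increments along
non-overlapping arcs of the tree are independent centered Gaussian variables,
whose variances are the lengths of the arcs. See also \cite[Lemma V.5]{Zu}.

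The triple $(W_s,\mathcal N_-,\mathcal N_+)$ determines $(\omega,s)$,
$\N^\bullet$ a.e. One runs through the subtrees of $\mathcal N_-$ by increasing
height, which takes time $s$, and then through those of $\mathcal N_+$ by
decreasing height.

Put $M_-=\min_{[0,s]}\wh W$ and $M_+=\min_{[s,\sigma]}\wh W$. Both are at most
$\min W_s$. By (B) and (\ref{hit}), they are independent given
$W_s=(\xi_t)_{0\leq t\leq h}$, and
\begin{equation}
\label{avoid}
\N^\bullet(M_\pm>y\mid W_s=\xi)=\exp\Big(-3\int_0^h\frac{dt}{(\xi_t-y)^2}\Big),
\qquad y<\min\xi.
\end{equation}

\subsection{Uniqueness of the minimum}

\begin{lemma}
\label{unique}
Both $\N_0$ a.e.\ and $\N^{(1)}_0$ a.s., $\wh W$ has a unique minimizer $s_*$ in
$[0,\sigma]$. Moreover $0<s_*<\sigma$ and $D>0$.
\end{lemma}

\proof If the Brownian path $\xi$ is minimal at $t_0$, L\'evy's modulus of
continuity gives $(\xi_t-\min\xi)^2\leq C|t-t_0|\log(1/|t-t_0|)$ for $t$ near
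$t_0$. Hence $\int_0^h(\xi_t-\min\xi)^{-2}dt=\infty$ a.s. The right side of
(\ref{avoid}) is thus a continuous function of $y$ that tends to $0$ as
$y\uparrow\min\xi$. So, given $W_s$, the independent variables $M_-$ and $M_+$
have no atoms, and $\N^\bullet(M_-=M_+)=0$. Now if $\wh W$ has two minimizers,
then $M_-=M_+$ for every $s$ between them. This proves uniqueness under $\N_0$,
and under $\N_0^{(1)}$ by (\ref{scaling}). The last assertion follows because
$\wh W_0=\wh W_\sigma=0$. \cq

\subsection{A test function}

The next lemma is the source of the constant $2/21$.

\begin{lemma}
\label{test}
There is a continuous function $f$ with compact support in $]0,\infty[$ such that
$\N_0(f(D))=21/2$ and
$$\N_0\Big(\ind{D<x}\int_0^\sigma ds\,f(x+\wh W_s)\Big)=x^4,\qquad 0<x\leq 2.$$
\end{lemma}

\proof Take a $C^2$ function $w$ on $[0,\infty[$ with compact support such that
$w(x)=x^4$ on $[0,2]$. Set $f(x)=6x^{-2}w(x)-\frac12w''(x)$, which vanishes on
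$]0,2]$. By (\ref{hit}),
$$\N_0(f(D))=\int_0^\infty\frac{3f(x)}{x^3}\,dx
=-\frac32\Big[\frac{w'(x)}{x^3}+\frac{3w(x)}{x^4}\Big]_{0+}^\infty=\frac{21}{2}.$$

Let $\xi$ be a Brownian motion started at $x$, let $T_\delta$ be its hitting time
of $\delta$, and put $A_t=6\int_0^t\xi_r^{-2}dr$ for $t<T_0$. By (B) and
(\ref{avoid}), the second quantity in the lemma is equal to
$$E\Big[\int_0^{T_0}e^{-A_t}f(\xi_t)\,dt\Big].$$
It converges absolutely, since
$E[\int_0^{T_0}|f(\xi_t)|\,dt]=2\int_0^\infty(x\wedge y)|f(y)|\,dy<\infty$. For
$0<\delta<x$, It\^o's formula shows that
$e^{-A_t}w(\xi_t)+\int_0^te^{-A_r}f(\xi_r)\,dr$, stopped at $T_\delta$, is a local
martingale. It is dominated by an integrable variable, so that
$$w(x)=\delta^4\,E[e^{-A_{T_\delta}}]+E\Big[\int_0^{T_\delta}e^{-A_t}f(\xi_t)\,dt\Big].$$
It remains to let $\delta\downarrow 0$. \cq

\section{Cutting, conditioning and re-rooting}

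Theorems \ref{cond} and \ref{vervaat} will follow at once from the next
statement.

\begin{theorem}
\label{main}
For every bounded continuous function $G$ on $\Omega_1$,
$$\lim_{\vep\downarrow 0}\vep^{-4}\,\N^{(1)}_0\big(G\,\ind{D<\vep}\big)
=\frac{2}{21}\,\N^{(1)}_0\big(G(\omega^{[s_*]})\big).$$
\end{theorem}

The proof uses three lemmas. We begin by defining the cut. Given a pointed
trajectory $(\omega,s)$ and $t\in\,]0,\zeta_s[$, let $]a,b[$ be the connected
component of $\{u:\zeta_u>\zeta_s-t\}$ that contains $s$. Both $a$ and $b$ code
the ancestor of $s$ at distance $t$ from $s$. Cutting at this vertex produces two
pointed trajectories:
\begin{description}
\item{$\bullet$} the upper piece $\omega'=\omega_{[a,b]}$, pointed at $s'=s-a$;
\item{$\bullet$} the lower piece $\omega''$, which is the restriction of
$\omega^{[b]}$ to $[0,\sigma-(b-a)]$, pointed at the time $s''=\sigma-b$ at which
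it visits the old root.
\end{description}
Each piece is rooted at the cut, and its labels are measured from the label of
the cut.

\begin{lemma}
\label{cut}
Under $\N^\bullet(d\omega\,ds)\,\ind{0<t<\zeta_s}\,dt$, the pair
$((\omega',s'),(\omega'',s''))$ is distributed according to
$\N^\bullet\otimes\N^\bullet$.
\end{lemma}

\proof Let $r=\zeta_s-t$ be the height of the cut. By (B), the pair $(t,r)$ is
distributed according to Lebesgue measure on $]0,\infty[^2$. Fix $(t,r)$ and write
$\xi=W_s$. Almost surely no subtree is attached at height $r$, and the
decompositions of the two pieces are as follows.

For $(\omega',s')$, the ancestral path is $(\xi_{r+u}-\xi_r)_{0\leq u\leq t}$. The
subtrees are those attached at heights $u>r$, and they are now attached at heights
$u-r$.

For $(\omega'',s'')$, the ancestral path is $(\xi_{r-u}-\xi_r)_{0\leq u\leq r}$. By
(\ref{reroot}), the subtrees are those attached at heights $u<r$, and they are now
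attached at heights $r-u$. The subtrees themselves are unchanged, but those of
$\mathcal N_+$ now come before the marked time and those of $\mathcal N_-$ after it.

The two paths are independent Brownian motions, on $[0,t]$ and $[0,r]$
respectively. The four point measures are independent of each other and of the
paths, and they are Poisson with the intensities required by (B). \cq

We now cut along the ancestral line of the minimum. For $0<t<\zeta_{s_*}$, let
$\omega'_t$ and $\omega''_t$ be the two pieces obtained with $s=s_*$. The next
identity is the heart of the proof.

\begin{lemma}
\label{key}
Let $g,F:\Omega\to\R_+$ and $f:\R_+\to\R_+$ be measurable, and let $\mu$ be the
image of the measure $g\cdot\N_0$ under $D$. Then
$$\N_0\Big(f(D)\int_0^{\zeta_{s_*}}dt\,g(\omega'_t)\,F(\omega''_t)\Big)
=\int\mu(dx)\,\N_0\Big(F\,\ind{D<x}\int_0^\sigma ds\,f(x+\wh W_s)\Big).$$
\end{lemma}

\proof We apply Lemma \ref{cut} to the function
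$$\Phi=\frac{g(\omega')}{\sigma(\omega')}\,F(\omega'')\,
\ind{D(\omega'')<D(\omega')}\,f\big(D(\omega')+\wh W_{s''}(\omega'')\big).$$
Its integral under $\N^\bullet\otimes\N^\bullet$ is the right side of the identity.

To compute the other integral, replace the variable $t$ by $r=\zeta_s-t$, and fix
$\omega$ and $r$. Then $\Phi$ depends on $s$ only through the component $]a,b[$ of
$\{\zeta>r\}$ that contains $s$. By Lemma \ref{unique}, we have
$D(\omega'')<D(\omega')$ if and only if $s_*\in\,]a,b[$. So no component contributes
if $r\geq\zeta_{s_*}$, and exactly one does if $r<\zeta_{s_*}$. For that component,
$$D(\omega')+\wh W_{s''}(\omega'')=(\wh W_a+D(\omega))-\wh W_b=D(\omega),$$
and integration in $s$ cancels the factor $1/\sigma(\omega')=1/(b-a)$. Integrating
in $r$ and $\omega$ gives the left side. \cq

It remains to choose $g$. We want the weights $g(\omega'_t)\,dt$ to have total mass
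close to $1$, and to charge only those $t$ for which $D(\omega'_t)$ belongs to
$$I_\vep=\,]\vep,\vep+\vep^2[\,,\qquad 0<\vep<1.$$
To this end we walk from the minimum towards the root, and cut at a high rate
whenever the label exceeds the minimum by an amount in $I_\vep$.

\begin{lemma}
\label{mixture}
There are finite measures $\mu_\vep$ on $I_\vep$ with the following properties as
$\vep\downarrow 0$.
\begin{description}
\item{\rm(i)} $\vep^4\mu_\vep(I_\vep)\longrightarrow 21/2$.
\item{\rm(ii)} Let $F:\Omega\to\R_+$ be bounded and measurable, equal to $0$ on
$\{\sigma<1\}$, and continuous at $\omega^{[s_*]}$ for $\N_0$ a.e.\ $\omega$. Then
$$\int\mu_\vep(dx)\,\N_0\big(\sigma F\,\ind{D<x}\big)\longrightarrow
\N_0\big(F(\omega^{[s_*]})\big).$$
\end{description}
\end{lemma}

\proof For a trajectory with a unique minimizer, set
$$X_t=W_{s_*}(\zeta_{s_*}-t)+D\quad(0\leq t\leq\zeta_{s_*}),\qquad
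L_\vep=\int_0^{\zeta_{s_*}}\mathbf 1_{I_\vep}(X_t)\,dt.$$
The path $X$ is continuous and goes from $0$ to $D$. Hence $L_\vep>0$ on
$\{D>2\vep\}$, which is a set of finite $\N_0$-measure. We can therefore choose
$k=k(\vep)>0$ so large that
$$\N_0\big(e^{-kL_\vep}\,\ind{D>2\vep}\big)\leq\vep.$$
Put $g_\vep=k\,\mathbf 1_{I_\vep}(D)\,e^{-kL_\vep}$, with $g_\vep=0$ if the minimizer
is not unique. Let $\mu_\vep$ be the image of $g_\vep\cdot\N_0$ under $D$. It is
carried by $I_\vep$, and it is finite by (\ref{hit}).

The path $X$ associated with $\omega'_t$ is the restriction to $[0,t]$ of the one
associated with $\omega$. In particular $D(\omega'_t)=X_t$, and the total weight is
$$p_\vep:=\int_0^{\zeta_{s_*}}g_\vep(\omega'_t)\,dt
=\int_0^{\zeta_{s_*}}k\,\mathbf 1_{I_\vep}(X_t)\,
e^{-k\int_0^t\mathbf 1_{I_\vep}(X_u)\,du}\,dt=1-e^{-kL_\vep}.$$
Since $D>0$ a.e., we get, for every bounded $\N_0$-integrable function $Z$,
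\begin{equation}
\label{mass}
|\N_0(Zp_\vep)-\N_0(Z)|\leq\vep\,\|Z\|_\infty+\N_0\big(|Z|\,\ind{D\leq 2\vep}\big)
\longrightarrow 0.
\end{equation}

(i) Let $f$ be as in Lemma \ref{test}. Apply Lemma \ref{key} with $g=g_\vep$ and
$F=1$ to the positive and negative parts of $f$. Using (\ref{mass}), we obtain
$$\int\mu_\vep(dx)\,x^4=\N_0(f(D)\,p_\vep)\longrightarrow\N_0(f(D))=\frac{21}{2}.$$
This gives (i), because $1<x/\vep<1+\vep$ on $I_\vep$.

(ii) By Lemma \ref{key} with $g=g_\vep$ and $f=1$,
$$\int\mu_\vep(dx)\,\N_0\big(\sigma F\,\ind{D<x}\big)
=\N_0\big(F(\omega^{[s_*]})\,p_\vep\big)+\N_0(\Delta_\vep),$$
where
$$\Delta_\vep=\int_0^{\zeta_{s_*}}g_\vep(\omega'_t)
\big(F(\omega''_t)-F(\omega^{[s_*]})\big)\,dt.$$
As $\N_0(\sigma\geq 1)<\infty$, the first term converges to
$\N_0(F(\omega^{[s_*]}))$ by (\ref{mass}).

Now fix $\omega$. If $g_\vep(\omega'_t)>0$, the endpoints of the interval that is
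cut out satisfy $\wh W_a=\wh W_b<\min\wh W+2\vep$. Since the minimizer is unique,
$a$ and $b$ tend to $s_*$ as $\vep\downarrow 0$, uniformly over such $t$. By
(\ref{reroot}) and the uniform continuity of $d$ and $\wh W$, it follows that
$\omega''_t\to\omega^{[s_*]}$ in $\Omega$, again uniformly over such $t$. Because
$p_\vep\leq 1$, this shows that $\Delta_\vep\to 0$, $\N_0$ a.e. Finally
$|\Delta_\vep|\leq\|F\|_\infty\ind{\sigma\geq 1}$, since $\omega''_t$ is shorter than
$\omega$. Dominated convergence gives $\N_0(\Delta_\vep)\to 0$. \cq

\noindent{\bf Proof of Theorem \ref{main}:}\hskip10pt
We may assume that $G\geq 0$. Set
$$\phi(x)=\N^{(1)}_0\big(G\,\ind{D<x}\big),\qquad
\Gamma=\N^{(1)}_0\big(G(\omega^{[s_*]})\big),$$
and note that $\phi$ is nondecreasing. Fix $c>1$. The function
$F(\omega)=\ind{1\leq\sigma\leq c}\,G(\theta_{1/\sigma}\omega)$ is continuous wherever
$\sigma\notin\{1,c\}$, so that Lemma \ref{mixture}(ii) applies to it. Re-rooting at
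the minimum commutes with scaling, and (\ref{scaling}) gives
$$\N_0\big(F(\omega^{[s_*]})\big)=\nu([1,c])\,\Gamma,\qquad
\N_0\big(\sigma F\,\ind{D<x}\big)=\int_1^c\nu(dr)\,r\,\phi(r^{-1/4}x).$$
For $x\in I_\vep$, the last integral lies between $\nu([1,c])\,\phi(c^{-1/4}\vep)$ and
$c\,\nu([1,c])\,\phi(\vep+\vep^2)$. The two parts of Lemma \ref{mixture} then yield
$$\limsup_{\vep\downarrow 0}\vep^{-4}\phi(c^{-1/4}\vep)\leq\frac{2}{21}\,\Gamma
\leq c\,\liminf_{\vep\downarrow 0}\vep^{-4}\phi(\vep+\vep^2).$$
In other words, all limit points of $x^{-4}\phi(x)$ as $x\downarrow 0$ lie between
$\frac{2}{21}\Gamma/c$ and $\frac{2}{21}\Gamma c$. We conclude by letting
$c\downarrow 1$. \cq

\noindent{\bf Proof of Theorems \ref{cond} and \ref{vervaat}:}\hskip10pt
The uniqueness of $s_*$ is Lemma \ref{unique}. Theorem \ref{main} with $G=1$ is the
first assertion of Theorem \ref{cond}. Every bounded continuous function on
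$C([0,1],\W)$ defines a bounded continuous function $G$ on $\Omega_1$. Dividing the
limit for $G$ by the limit for $1$, we get
$$\N^{(1)}_0(G\mid D<\vep)\longrightarrow\N^{(1)}_0\big(G(\omega^{[s_*]})\big).$$
Thus the conditioned laws converge weakly to the law of $W^{[s_*]}$. \cq

We end with the corresponding result under $\N_0$. It contains Theorem 3.1 of
\cite{LGW}, where $\varphi$ is continuous with $0\leq\varphi(r)\leq C(1\wedge r)$.

\begin{corollary}
Let $\varphi$ be $\nu$-integrable. Let $F$ be a bounded measurable function on
$\Omega$ such that $F\circ\theta_r$ is continuous on $\Omega_1$ for every $r>0$. Then
$$\lim_{\vep\downarrow 0}\vep^{-4}\,\N_0\big(\sigma\varphi(\sigma)\,F\,\ind{D<\vep}\big)
=\frac{2}{21}\,\N_0\big(\varphi(\sigma)\,F(\omega^{[s_*]})\big).$$
\end{corollary}

\proof By (\ref{scaling}), the quantity under the limit is
$$\int_0^\infty\nu(dr)\,\varphi(r)\,(\vep r^{-1/4})^{-4}\,
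\N^{(1)}_0\big((F\circ\theta_r)\,\ind{D<\vep r^{-1/4}}\big).$$
Theorem \ref{main} gives the limit of the integrand for each $r$. It also shows that
$\sup_{x>0}x^{-4}\N^{(1)}_0(D<x)<\infty$, so that dominated convergence applies. \cq

\end{document}
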